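\documentclass[reqno,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[left=1.2in, right=1.2in, top=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}

\title[Extremals of Hardy-Sobolev-Maz'ya inequalities]{A short proof of the classification of extremal functions for a class of Hardy-Sobolev-Maz'ya inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lin and Ma which classifies the positive finite energy cylindrically symmetric solutions of $-\Delta_pu=u^{p^*(1)-1}/|y|$ in $\R^k\times\R^{n-k}$ for $3\le k\le n-1$. We test a divergence free matrix field against one vector field, chosen so that neither decay estimates from above nor pointwise gradient estimates are needed. No symmetry in the last $n-k$ variables is used, and a change of cut-off function also settles the case $k=2$. This gives the best constant and all extremal functions of the corresponding Hardy-Sobolev-Maz'ya inequality for $2\le k\le n-1$.
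\end{abstract}

\maketitle

\section{Introduction}

Let $1<p<n$ and $2\le k\le n-1$. We write $x=(y,z)\in\R^k\times\R^{n-k}$ and
\[
q=p^*(1)=\frac{p(n-1)}{n-p},\qquad p'=\frac p{p-1},
\]
and $D^{1,p}(\R^n)$ denotes the completion of $C_c^\infty(\R^n)$ in the norm $\|\nabla u\|_{L^p}$. This paper is concerned with the equality cases in the following Hardy-Sobolev-Maz'ya inequality.

\begin{theorem}[Badiale-Tarantello \cite{BT02}]\label{thm:BT}
There is a constant $S=S(p,n,k)$ such that
\begin{equation}\label{HSM}
\left(\int_{\R^n}\frac{|u|^q}{|y|}\,dx\right)^{\frac1q}\le S\left(\int_{\R^n}|\nabla u|^p\,dx\right)^{\frac1p}\qquad\text{for all }u\in D^{1,p}(\R^n).
\end{equation}
For the least such constant, equality holds for some $u\not\equiv0$.
\end{theorem}

After multiplication by a constant, a positive extremal function is a weak solution of
\begin{equation}\label{EL}
-\Delta_pu=\frac{u^{q-1}}{|y|}\ \text{ in }\R^n,\qquad u>0,\qquad u\in D^{1,p}(\R^n).
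\end{equation}

For $p=2$ the solutions of \eqref{EL} were classified by Fabbri-Mancini-Sandeep \cite{FMS06}, by means of moving planes and an identity of Garofalo-Vassilev \cite{GV01}. For general $p$, Alvino-Ferone-Trombetti \cite{AFT06} conjectured that
\begin{equation}\label{u0}
u_0(y,z)=C_{p,n,k}\big[(1+|y|)^2+|z|^2\big]^{-\frac{n-p}{2(p-1)}}
\end{equation}
is an extremal function, where $C_{p,n,k}=(k-1)^{\frac{n-p}{p(p-1)}}\big(\frac{n-p}{p-1}\big)^{\frac{n-p}p}$. They proved this for $(n,k,p)=(3,2,2)$. By Secchi-Smets-Willem \cite{SSW03} it is enough to consider symmetric functions. Lin-Ma \cite{LM24} classified the solutions of \eqref{EL} that are radial in both $y$ and $z$ when $k\ge3$, and so proved the conjecture in that range. They left the case $k=2$ open. Their theorem is the starting point of the stability result of Dai-Fu-Zhang \cite{DFZ25}.

We call $u$ \emph{cylindrically symmetric} if it depends only on $|y|$ and $z$. The following statement contains the main theorem of \cite{LM24}.

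\begin{theorem}\label{thm:main}
Let $1<p<n$, $2\le k\le n-1$, and let $u$ be a cylindrically symmetric solution of \eqref{EL}. Then
\[
u(y,z)=\lambda^{\frac{n-p}p}u_0(\lambda y,\lambda z+z_0)
\]
for some $\lambda>0$ and $z_0\in\R^{n-k}$.
\end{theorem}

\begin{corollary}\label{cor}
Let $1<p<n$ and $2\le k\le n-1$. The extremal functions of \eqref{HSM} are exactly the functions $c\,u_0(\lambda y,\lambda z+z_0)$ with $c\ne0$, $\lambda>0$, $z_0\in\R^{n-k}$, and the best constant is
\[
S=\left(\int_{\R^n}\frac{u_0^q}{|y|}\,dx\right)^{-\frac{p-1}{p(n-1)}}.
\]
\end{corollary}

Like \cite{LM24}, we use the method of Obata \cite{Ob71}, which was developed for the $p$-Laplacian by Serrin-Zou \cite{SZ02} and Ciraolo-Figalli-Roncoroni \cite{CFR20}. The proof in \cite{LM24} has two long parts. One is the computation of a differential identity in the variables $(|y|,|z|)$. The other consists of the estimates needed to integrate that identity: the sharp decay theorem of Dutta \cite{Dut22}, a pointwise gradient bound, and weighted bounds for $\int|\nabla u|^{2p}$, which for $k\le2p$ require a regularization and an iteration. We replace these parts by two observations.

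First, we stay in $\R^n$ and use $\Delta|y|=(k-1)/|y|$ to move the singular term under the divergence. The differential identity then reduces to the statement that one matrix field is divergence free, and this takes a few lines. The underlying shift by $\nabla|y|$ is already visible in the vector field of \cite{LM24}; compare also the work on the trace inequality in \cite{Naz06,Zh24}. Once the shift is made at the outset, the computation is the one for the equation without weight in Ou \cite[Lemma 2.1]{Ou22}.

Second, we damp the test vector field by a negative power of the $P$-function. This device, together with the use of a lower bound for $u$, is due to Ou \cite{Ou22} for the equation without weight; see also \cite{Vet23,SW25}. We show that it survives the shift if a large constant is added to $P$. With the exponent $-1/p'$ the error term is linear in $|\nabla u|^{p-1}$. Hardy's inequality then controls it at infinity and, for $k\ge3$, near $\{y=0\}$. None of the three estimates listed above is needed.

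Section 2 contains the symmetry of extremal functions, the general regularity results that we quote, and two lemmas. In Section 3 we derive the identity and prove Theorem \ref{thm:main} and Corollary \ref{cor}.

\section{Cylindrical symmetry and a priori estimates}

We put $r=|y|$ and $\Omega=\{x\in\R^n:y\ne0\}$. Since $k\ge2$, the set $\Omega$ is connected. Positive constants $c,C$ may depend on $n,p,k$ and $u$. By \eqref{HSM}, every function in $D^{1,p}(\R^n)$ is an admissible test function in \eqref{EL}.

We begin with a known fact (see \cite{SSW03} and the references there), which is needed only for Corollary \ref{cor}.

\begin{proposition}\label{prop:sym}
If $w$ is an extremal function of \eqref{HSM}, then $|w|$ is cylindrically symmetric.
\end{proposition}

\begin{proof}
Let $w^*(\cdot,z)$ be the Schwarz symmetrization of $|w(\cdot,z)|$. The P\'olya-Szeg\H{o} inequality \cite[Theorem 8.2]{BS00} gives $\|\nabla w^*\|_{L^p}\le\|\nabla w\|_{L^p}$. As $1/r$ is strictly decreasing, the Hardy-Littlewood inequality \cite[Theorem 3.4]{LL01} on each slice gives $\int|w|^q/r\le\int(w^*)^q/r$, with equality only if $|w|=w^*$. Equality must hold because $w$ is extremal.
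\end{proof}

We quote three general facts about the $p$-Laplacian. The first two are also used in \cite{LM24}. The third is needed only for $k=2$.

\begin{proposition}\label{prop:reg}
Let $w\in D^{1,p}(\R^n)$ be a weak solution of $-\Delta_pw=f$ in $\R^n$.
\begin{itemize}
\item[(a)] \textup{\cite{DiB83,Tol84}} If $w$ and $f$ are locally bounded in an open set $U$, then $w\in C^1(U)$.
\item[(b)] \textup{\cite[Theorem 2.1]{CM18}} If $U$ is open and $f\in L^2_{loc}(U)$, then $|\nabla w|^{p-2}\nabla w\in W^{1,2}_{loc}(U)$.
\item[(c)] \textup{\cite{DKS12}, \cite[Theorem 1.1]{BCDKS18}} If $f=\dv F$ with $F\in L^\infty(\R^n;\R^n)$, then $|\nabla w|^{p-2}\nabla w\in BMO(\R^n)$.
\end{itemize}
\end{proposition}

In \cite{CM18}, part (b) is formulated for limits of solutions with smooth right-hand sides. Our $w$ is such a limit in each ball $B\Subset U$. Indeed, the mollifications of $f$ converge in $L^2(B)$ and in $W^{-1,p'}(B)$, so by monotonicity the corresponding solutions in $w+W_0^{1,p}(B)$ converge to $w$ in $W^{1,p}(B)$.

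The next lemma is weaker than the estimate of \cite{Dut22} and has a direct proof. We use the level set method of \cite{LU68} and, as in \cite[Lemma 2.3]{SZ02}, comparison with the fundamental solution.

\begin{lemma}\label{lem:bounds}
Let $u$ be a solution of \eqref{EL}. Then $u\in C^1(\Omega)$ and
\begin{equation}\label{bounds}
c\,(1+|x|)^{-\frac{n-p}{p-1}}\le u(x)\le C.
\end{equation}
This remains true if the condition $u>0$ in \eqref{EL} is weakened to $u\ge0$, $u\not\equiv0$.
\end{lemma}

\begin{proof}
Let $d\mu=dx/r$ and let $\|\cdot\|$ be the norm of $L^q(\mu)$. For $t>0$ put $w=(u-t)_+$ and $A(t)=\int w\,d\mu$, so that $-A'(t)=\mu(\{u>t\})$ a.e. Testing \eqref{EL} with $w$ and using \eqref{HSM}, we get
\[
\|w\|^p\le C\int u^{q-1}w\,d\mu\le C\|w\|^q+Ct^{q-1}A(t).
\]
Since $q>p$ and $\|w\|\to0$ as $t\to\infty$, the term $C\|w\|^q$ can be absorbed for large $t$. H\"older's inequality then gives
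\[
A^p\le\|w\|^p(-A')^{\frac{p(q-1)}q}\le Ct^{q-1}A\,(-A')^{\frac{p(q-1)}q}.
\]
Suppose that $u$ is unbounded. Then $A>0$, and the last inequality reads $-(A^\delta)'\ge ct^{-q/p}$ with $\delta=\frac{q-p}{p(q-1)}$. Integrating over $(t,\infty)$, we find $t^{q-1}A(t)\ge c$ for large $t$. This contradicts $t^{q-1}A(t)\le\int_{\{u>t\}}u^q\,d\mu\to0$. So $u$ is bounded, and $u\in C^1(\Omega)$ by Proposition \ref{prop:reg}(a).

Choose a ball $B_\rho(x_1)$ on which $u\ge c_1>0$, and let
\[
b(x)=c_1\min\Big\{1,\big(\rho/|x-x_1|\big)^{\frac{n-p}{p-1}}\Big\}\in D^{1,p}(\R^n).
\]
The function $b$ is $p$-harmonic outside this ball, $(b-u)_+$ vanishes on the ball, and $-\Delta_pu\ge0$. Hence
\[
\int_{\R^n}\big(|\nabla b|^{p-2}\nabla b-|\nabla u|^{p-2}\nabla u\big)\cdot\nabla(b-u)_+\le0,
\]
and strict monotonicity gives $u\ge b$.
\end{proof}

The following lemma is all that we need to know about $\nabla u$ near $\{y=0\}$.

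\begin{lemma}\label{lem:cutoff}
Let $u$ be a solution of \eqref{EL}. There are Lipschitz functions $0\le\chi_m\le1$ of $r$, each vanishing for small $r$, such that $\chi_m\to1$ in $\Omega$ and
\[
\lim_{m\to\infty}\int_{B_R}\big(1+|\nabla u|^{p-1}\big)|\nabla\chi_m|^2=0\qquad\text{for every }R>0.
\]
\end{lemma}

\begin{proof}
Put $h=1+|\nabla u|^{p-1}$ and $f=u^{q-1}/r$. By \eqref{bounds}, $f\le C/r$.

\emph{The case $k\ge3$.} Here $f\in L^2_{loc}(\R^n)$, so $h\in W^{1,2}_{loc}(\R^n)$ by Proposition \ref{prop:reg}(b). Hardy's inequality in $\R^k$ gives $h/r^2\le h^2/r^2\in L^1_{loc}(\R^n)$. It suffices to take $\chi_m=\min\{1,(mr-1)_+\}$, since $|\nabla\chi_m|\le2/r$ and $\nabla\chi_m=0$ for $r>2/m$.

\emph{The case $k=2$.} The field $F=\big(y\int_0^1tf(ty,z)\,dt,\,0\big)$ is bounded, and polar coordinates show that $\dv F=f$ in $\R^n$. By Proposition \ref{prop:reg}(c) and the John-Nirenberg inequality, $e^{\sigma h}\in L^1_{loc}(\R^n)$ for some $\sigma>0$. Put $L=\log(1/r)$, and let $\ell=\log\log L$ where $L>e$ and $\ell=0$ elsewhere. From $\log s\le s$ we have $\sigma h\le r^2e^{\sigma h}+2L$, so
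\[
\sigma h|\nabla\ell|^2\le e^{\sigma h}+\frac{2}{r^2L(\log L)^2}\qquad\text{where }L>e.
\]
Thus $h|\nabla\ell|^2\in L^1_{loc}(\R^n)$, and it suffices to take $\chi_m=\min\{1,(m-\ell)_+\}$.
\end{proof}

\section{Classification of the symmetric solutions}

Let $u$ be a cylindrically symmetric solution of \eqref{EL}. We define $\phi$ by
\[
u=\kappa\phi^{-\alpha},\qquad\alpha=\frac{n-p}p,\qquad\kappa=(k-1)^{\frac{\alpha}{p-1}}\alpha^\alpha,
\]
and in $\Omega$ we set
\[
X=|\nabla\phi|^{p-2}\nabla\phi,\qquad V=X-\nabla r,\qquad P=\frac{|\nabla\phi|^p}{p'\phi}=\frac{|X|^{p'}}{p'\phi},
\]
\[
E=DV-P\,\Id,\qquad\text{that is,}\qquad E_{ij}=\partial_jV^i-P\delta_{ij}.
\]
We write $\phi_i=\partial_i\phi$, and repeated indices are summed from $1$ to $n$. By \eqref{bounds},
\begin{equation}\label{phibounds}
c\le\phi\le C(1+|x|)^{p'}.
\end{equation}
We also have $\phi\in C^1(\Omega)$ and
\begin{equation}\label{stress}
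|\nabla u|^{p-2}\nabla u=-(\kappa\alpha)^{p-1}\phi^{-n/p'}X.
\end{equation}
So by Proposition \ref{prop:reg}(b) and the chain rule, $X$, $V$ and $P$ belong to $C(\Omega)\cap W^{1,2}_{loc}(\Omega)$, and $E\in L^2_{loc}(\Omega)$. The symmetry of $u$ gives $\nabla\phi=\phi_r\nabla r+(0,\nabla_z\phi)$, and hence
\begin{equation}\label{sym}
(D^2r)\nabla\phi=0.
\end{equation}

\begin{proposition}\label{prop:id}
In $\Omega$ we have
\begin{equation}\label{id}
\tr E=0,\qquad\phi\,\partial_jP=\phi_iE_{ij},\qquad\partial_i\big(\phi^{1-n}E_{ij}\big)=0,
\end{equation}
the first two a.e. and the last in the sense of distributions.
\end{proposition}

\begin{proof}
Insert \eqref{stress} into \eqref{EL}. Since $\alpha(q-1)=n/p'$ and $\kappa^{q-p}=(k-1)\alpha^{p-1}$, we obtain
\begin{equation}\label{eqphi}
\dv X=nP+\frac{k-1}r.
\end{equation}
As $\Delta r=(k-1)/r$, this says that $\dv V=nP$, or $\tr E=0$.

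Next we differentiate $\phi P=|X|^{p'}/p'$. Using $|X|^{p'-2}X=\nabla\phi$ and \eqref{sym}, we get
\[
\phi\,\partial_jP+P\phi_j=\phi_i\,\partial_jX^i=\phi_i\,\partial_jV^i,
\]
which is the second identity.

Finally, $\partial_iE_{ij}=\partial_j(\dv V)-\partial_jP=(n-1)\partial_jP$ as distributions. Therefore
\[
\partial_i\big(\phi^{1-n}E_{ij}\big)=(n-1)\phi^{-n}\big(\phi\,\partial_jP-\phi_iE_{ij}\big)=0.\qedhere
\]
\end{proof}

The matrix $E$ need not be symmetric, but it is conjugate to a symmetric matrix. This gives the following inequalities.

\begin{lemma}\label{lem:alg}
There are constants $c,K>0$, depending only on $n$ and $p$, such that a.e. in $\Omega$
\[
\tr(E^2)\ge c|E|^2,\qquad\nabla\phi\cdot E^2V\le\Big(1-\frac1{2n}\Big)\big(K+|\nabla\phi|^p\big)\tr(E^2).
\]
\end{lemma}

\begin{proof}
We have $DX=0$ a.e. on $\{X=0\}$, so this set is null by \eqref{eqphi}. On the open set $\{X\ne0\}$, the field $\nabla\phi=|X|^{p'-2}X$ belongs to $W^{1,2}_{loc}$, and
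\[
DX=|\nabla\phi|^{p-2}N^2D^2\phi,\qquad N=\Id+\big(\sqrt{p-1}-1\big)\nu\otimes\nu,\qquad\nu=\frac{\nabla\phi}{|\nabla\phi|}.
\]
The eigenvalues of $N$ are $1$ and $\sqrt{p-1}$, and $N$ commutes with $D^2r$ by \eqref{sym}. Hence
\[
H:=N^{-1}EN=|\nabla\phi|^{p-2}N(D^2\phi)N-D^2r-P\,\Id
\]
is symmetric, and $\tr(E^2)=|H|^2\ge c|E|^2$.

Since $\tr H=0$, each eigenvalue $\tau$ of $H$ is minus the sum of the other $n-1$. So $\tau^2\le(n-1)(|H|^2-\tau^2)$, that is, $\tau^2\le\frac{n-1}n|H|^2$. As $\nu$ is an eigenvector of $N$ and $|\nabla r|=1$, it follows that
\[
\nabla\phi\cdot E^2V=|\nabla\phi|^p|H\nu|^2-\nabla\phi\cdot E^2\nabla r\le\Big(\frac{n-1}n|\nabla\phi|^p+C(n,p)|\nabla\phi|\Big)|H|^2.
\]
We conclude by Young's inequality.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
By \eqref{phibounds} we can fix $M>0$ such that $p'M\phi\ge K$ in $\Omega$. Let
\[
g=(M+P)^{-1/p'}.
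\]
The second identity in \eqref{id} gives
\[
\partial_ig=-\frac{g\,\phi_lE_{li}}{p'M\phi+|\nabla\phi|^p}.
\]
Let $\eta$ be a Lipschitz function with compact support in $\Omega$. Then $\eta^2gV^j$ belongs to $W^{1,2}(\Omega)$ and has compact support, so we may use it as a test function in the third identity in \eqref{id}. Since $E_{ij}\partial_iV^j=\tr(E^2)+P\tr E=\tr(E^2)$, we get
\[
\int\eta^2\phi^{1-n}g\left(\tr(E^2)-\frac{\nabla\phi\cdot E^2V}{p'M\phi+|\nabla\phi|^p}\right)=-2\int\eta\,\phi^{1-n}g\,\nabla\eta\cdot EV.
\]
By Lemma \ref{lem:alg}, the bracket is at least $\frac1{2n}\tr(E^2)\ge c|E|^2$. The Cauchy-Schwarz inequality now yields
\begin{equation}\label{cacc}
\int\eta^2\phi^{1-n}g|E|^2\le C\int\phi^{1-n}g|V|^2|\nabla\eta|^2.
\end{equation}

To estimate the right-hand side, note that $|V|^2\le2+2|X|^2$ and $g\le M^{-1/p'}$. By the definition of $P$ and \eqref{phibounds},
\[
g|X|\le(p'\phi)^{1/p'}\le C(1+|x|).
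\]
Moreover $\phi^{1-n}=Cu^q$, and $\phi^{1-n}|X|=Cu|\nabla u|^{p-1}$ by \eqref{stress}. Thus \eqref{cacc} implies
\begin{equation}\label{cacc2}
\int\eta^2\phi^{1-n}g|E|^2\le C\int\Big(u^q+(1+|x|)\,u|\nabla u|^{p-1}\Big)|\nabla\eta|^2,
\end{equation}
with $C$ independent of $\eta$.

For $R\ge1$ let $\zeta=\min\{1,(2-|x|/R)_+\}$, and take $\eta=\zeta\chi_m$ in \eqref{cacc2}. Since $u$ is bounded, Lemma \ref{lem:cutoff} shows that the contribution of $\nabla\chi_m$ tends to zero as $m\to\infty$. By Fatou's lemma and $|\nabla\zeta|\le2/|x|$,
\[
\int_{B_R}\phi^{1-n}g|E|^2\le C\int_{\{|x|>R\}}\left(\frac{u^q}{|y|}+\frac u{|x|}|\nabla u|^{p-1}\right).
\]
The integrand on the right belongs to $L^1(\R^n)$. For the first term this is \eqref{HSM}. For the second it follows from H\"older's inequality, since $u/|x|\in L^p(\R^n)$ by Hardy's inequality. Letting $R\to\infty$, we conclude that
\[
E=0\quad\text{a.e. in }\Omega.
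\]

Now \eqref{id} gives $\nabla P=0$. As $\Omega$ is connected, $P$ equals a constant $\lambda$, and $\lambda>0$ because $u$ is not constant. Then $DV=\lambda\,\Id$, so $V=(\lambda y+y_0,\lambda z+z_0)$ for some $(y_0,z_0)\in\R^n$. The $y$-component of $V$ is odd in $y$, so $y_0=0$. Consequently
\[
|X|^2=|V+\nabla r|^2=(1+\lambda|y|)^2+|\lambda z+z_0|^2,\qquad\phi=\frac{|X|^{p'}}{p'\lambda}.
\]
Since $\kappa(p')^\alpha=C_{p,n,k}$, we arrive at
\[
u=\kappa\phi^{-\alpha}=\lambda^{\frac{n-p}p}u_0(\lambda y,\lambda z+z_0).\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor}}]
Let $w$ be an extremal function; one exists by Theorem \ref{thm:BT}. Then $|w|$ is also extremal, so a positive multiple of it satisfies the equation in \eqref{EL}. It is positive by Lemma \ref{lem:bounds} and cylindrically symmetric by Proposition \ref{prop:sym}. Theorem \ref{thm:main} gives $|w|=c\,u_0(\lambda y,\lambda z+z_0)$. The function $w/|w|\in W^{1,1}_{loc}(\R^n)$ takes only the values $\pm1$, so it is constant.

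Both \eqref{HSM} and \eqref{EL} are invariant under $u\mapsto\lambda^{\frac{n-p}p}u(\lambda y,\lambda z+z_0)$. Hence all the functions listed in the corollary are extremal, and $u_0$ solves \eqref{EL}. Testing \eqref{EL} with $u_0$ gives $\int|\nabla u_0|^p=\int u_0^q/|y|$. The value of $S$ follows, because $\frac1q-\frac1p=-\frac{p-1}{p(n-1)}$.
\end{proof}

\end{document}
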